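\documentclass[11pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Short Proofs for Three Classes of APN Permutations on $\Z_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation of $\Z_n$ is almost perfect nonlinear (APN) if its differential
uniformity has the least possible value, two. Tang recently constructed three
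infinite classes of such permutations, from Singer cycles, from binomials, and
from completed reciprocals, and proved the APN property by three unrelated
arguments. We give shorter proofs, in which the unknown of the difference
equation is replaced by a ratio.
First, taking one norm shows that the binomial permutations of
$\Z_{(q^d-1)/(q-1)}$ have differential uniformity at most $\min\{d,q-1\}$,
which improves Tang's bound $q-1$.
Second, the Singer-cycle class on $\Z_{q+1}$ is the case $d=2$ of this bound.
It needs no separate differential analysis and no facts about centralizers, and
it exists for even $q>2$ as well.
Third, for the class on $\Z_{2p}$, all input differences lead to one quadratic
equation. Its discriminant is symmetric in three parameters, and its special
values give the necessary and sufficient condition for the APN property.
We also recover the exact counts and the infinite sets of orders not covered by
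the earlier classes.
\end{abstract}

\section{Introduction}\label{S:Introduction}

Let $F$ be a map from a nontrivial finite abelian group $G$ to itself. Its
\emph{differential uniformity} $\delta(F)$ is the largest number of solutions
of an equation $F(x+a)-F(x)=b$ with $a\ne0$. When $F$ is a permutation, the
left side never vanishes, so it repeats a value and $\delta(F)\ge2$. The
permutations with $\delta(F)=2$ are called \emph{almost perfect nonlinear}
(APN). The parameter $\delta$ measures the resistance of a substitution to
differential cryptanalysis~\cite{Nyberg}, and substitutions on cyclic groups
occur in ciphers such as \textsf{SAFER}~\cite{Massey}.

The classical APN permutations on $\Z_n$ come from the Welch and Golomb
constructions of Costas arrays~\cite{GT}, as explained by Drakakis, Gow, and
McGuire~\cite{DGM}. Panario, Sakzad, Stevens, and Wang added a further class in
2011~\cite{PSSW}. In all these classes, one of $n+1,\dots,n+4$ is a prime
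power. In 2026, Tang~\cite{Tang} found three classes that are free of this
restriction; see Table~\ref{Tab:classes}. Tang treats the first by fixed points
and intersections of conjugate Singer groups, the second by counting scalars,
and the third by separate analyses of even and odd differences. We know of no
other proof of these results.

\begin{table}[htbp]
\centering
\caption{Classes of APN permutations on $\Z_n$ ($q$ a prime power, $p$ a prime)}
\label{Tab:classes}
\footnotesize
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Class}&\textbf{Order $n$}&\textbf{Reference}&\textbf{Proof here}\\ \hline
Welch--Costas, Golomb&$q-1,\ q-2,\ q-3,\ q-4$&\cite{GT,DGM}&--\\ \hline
Panario et al.&$q-1$&\cite{PSSW}&--\\ \hline
Binomial&$(3^d-1)/2$, $d\ge2$&\cite{Tang}&Corollary~\ref{C:ternary}\\ \hline
Singer cycle&$q+1$, $q$ odd&\cite{Tang}&Theorem~\ref{T:singer}\\ \hline
Singer cycle&$q+1$, $q>2$ even&this paper&Theorem~\ref{T:singer}\\ \hline
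Completed reciprocal&$2p$, $5<p\equiv5\pmod 6$&\cite{Tang}&Theorem~\ref{T:reciprocal}\\ \hline
\end{tabular}
\end{table}

In this paper, we prove the main result of~\cite{Tang}, which consists of the
following three statements, with two short computations.
\begin{itemize}
\item If a binomial $ux^r+vx^t$ over $\F_{q^d}$ with $\gcd(r-t,q^d-1)=q-1$
permutes the points of $\PG(d-1,q)$, then the induced permutation of
$\Z_{(q^d-1)/(q-1)}$ has differential uniformity at most $q-1$, and so is APN
for $q=3$. Theorem~\ref{T:binomial} gives the stronger bound $\min\{d,q-1\}$.

\item For odd $q$, every $M\in\PGL_2(q)$ that does not commute with the
involution of a given Singer group induces an APN permutation of $\Z_{q+1}$,
and $q(q^2-1)-2(q+1)$ distinct permutations arise. Such an $M$ is a binomial
$ux^q+vx$ over $\F_{q^2}$, so the bound $d=2$ applies
(Theorem~\ref{T:singer}).

\item The function $\cB_{a,c,p}$ of Construction~\ref{Con:reciprocal} is an APN
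permutation of $\Z_{2p}$ exactly when $a$, $-3$, $1-4a$, and $1-4/a$ are
nonsquares in $\F_p$. Theorem~\ref{T:reciprocal} reads off both implications
from the single equation $\alpha w+\beta/w=\alpha+\beta-m$.
\end{itemize}
The constructions and these three statements, apart from the improved bound,
are Tang's. No result of~\cite{Tang} is assumed below, and
Section~\ref{S:Comparison} records which ideas are borrowed.

The paper proceeds as follows. Section~\ref{S:Preliminaries} fixes notation.
Sections~\ref{S:Binomial}, \ref{S:Singer}, and~\ref{S:Reciprocal} treat
binomials, Singer cycles, and completed reciprocals.
Section~\ref{S:Comparison} compares orders and proofs with earlier work, and
Section~\ref{S:Conclusion} concludes.

\section{Preliminaries}\label{S:Preliminaries}

\subsection{Projective points and the norm}

Let $q$ be a prime power, $d\ge2$, and $K=\F_{q^d}$. The points of
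$\PG(d-1,q)$ form the cyclic group $\Gamma=K^*/\F_q^*$ of order
$n=(q^d-1)/(q-1)$, and $[x]$ denotes the class of $x$. A choice of generator
identifies $\Gamma$ with $\Z_n$. Differential uniformity is unchanged by
composition with group isomorphisms, so we may compute it in $\Gamma$.

The norm from $K$ to $\F_q$ is $N(x)=x^n=\prod_{i=0}^{d-1}x^{q^i}$, and
$U=\{z\in K:N(z)=1\}$ is the subgroup of order $n$ in $K^*$. If
$\gcd(j,q^d-1)=q-1$, then $x\mapsto x^j$ has kernel $\F_q^*$ on $K^*$. Hence
\begin{equation}\label{E:iso}
 [x]\longmapsto x^j\quad\text{is an isomorphism from $\Gamma$ onto $U$.}
\end{equation}

\subsection{Quadratic characters and completed reciprocals}

For a prime $p>3$, let $\chi$ be the quadratic character of $\F_p$, with
$\chi(0)=0$. Recall that $\chi(-3)=-1$ exactly when $p\equiv5\pmod6$. Put
$\rho(x)=1$ if $\chi(x)=1$, and $\rho(x)=0$ otherwise. The \emph{completed
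reciprocal} is the permutation $\iota(x)=x^{p-2}$ of $\F_p$, which fixes $0$
and inverts all other elements.

Two standard facts~\cite[Chapter~5]{LN} are needed, only for the count in
Proposition~\ref{P:count}. Let $f\in\F_p[X]$ be square-free with leading
coefficient $f_0$. Then $\sum_z\chi(f(z))=-\chi(f_0)$ if $\deg f=2$, and
$|\sum_z\chi(f(z))|\le2\sqrt p$ if $\deg f=3$.

\section{APN Permutations Induced by Binomials}\label{S:Binomial}

\subsection{The construction}

\begin{construction}[\cite{Tang}]\label{Con:binomial}
Let $H(x)=ux^r+vx^t$, where $u,v\in K^*$ and $\gcd(r-t,q^d-1)=q-1$, and suppose
that $H$ has no zero in $K^*$. Since $H(\gamma x)=\gamma^tH(x)$ for
$\gamma\in\F_q^*$, the rule $F_H([x])=[H(x)]$ defines a map on
$\Gamma\cong\Z_n$.
\end{construction}

We have $H(x)=x^t(uz+v)$, where $z=x^{r-t}$ runs through $U$
by~\eqref{E:iso}. The absence of zeros therefore means that $-v/u\notin U$,
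that is,
\begin{equation}\label{E:nozero}
 N(u)\ne N(-v).
\end{equation}

\subsection{The differential bound}

\begin{theorem}\label{T:binomial}
In Construction~\ref{Con:binomial}, we have $\delta(F_H)\le\min\{d,q-1\}$.
In particular, if $F_H$ is a permutation and $q=3$ or $d=2$, then $F_H$ is APN.
\end{theorem}

\begin{proof}
Fix $A,B\in K^*$ with $[A]\ne1$. A point $[x]$ solves the difference equation
$F_H([A][x])=[B]F_H([x])$ exactly when the ratio
\begin{equation}\label{E:ratio}
 \lambda=\frac{H(Ax)}{BH(x)}=\frac{uA^rz+vA^t}{B(uz+v)},\qquad z=x^{r-t},
\end{equation}
lies in $\F_q^*$. By~\eqref{E:iso}, $z$ determines $[x]$, and $A^{r-t}\ne1$.
The right side of~\eqref{E:ratio} is thus a fractional linear function of $z$
with determinant $uvB(A^r-A^t)\ne0$, so it is injective. Distinct solutions
therefore have distinct ratios $\lambda$, and there are at most $q-1$ of them.

Now rewrite~\eqref{E:ratio} as $u(A^r-\lambda B)z=-v(A^t-\lambda B)$ and take
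norms. Since $N(z)=1$ and $\lambda^q=\lambda$, we obtain
\[
 N(u)\prod_{i=0}^{d-1}\bigl(A^{rq^i}-\lambda B^{q^i}\bigr)
 -N(-v)\prod_{i=0}^{d-1}\bigl(A^{tq^i}-\lambda B^{q^i}\bigr)=0.
\]
The left side is a polynomial in $\lambda$ of degree $d$, because its leading
coefficient $N(-B)\bigl(N(u)-N(-v)\bigr)$ is nonzero by~\eqref{E:nozero}.
Hence there are at most $d$ solutions.
\end{proof}

\subsection{An explicit ternary family}

\begin{corollary}\label{C:ternary}
Let $q=3$ and $n=(3^d-1)/2$. Let $s,k\ge1$ satisfy $\gcd(s,d)=\gcd(k,n)=1$, and
let $-c$ be a nonsquare in $K$. Then $x^{k3^s}+cx^k$ induces an APN permutation
of $\Z_n$.
\end{corollary}

\begin{proof}
The $\F_3$-linear map $L(y)=y^{3^s}+cy$ has no nonzero root, since $y^{3^s-1}$
is a square. So $L$ is bijective and permutes $\Gamma$. As
$\gcd(3^s-1,3^d-1)=2$, Theorem~\ref{T:binomial} shows that $F_L$ is APN. The
stated map is $F_L$ composed with the automorphism $[x]\mapsto[x]^k$.
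\end{proof}

\section{APN Permutations from Singer Cycles}\label{S:Singer}

\subsection{The construction}

\begin{construction}[\cite{Tang}]\label{Con:singer}
Let $R\in\PGL_2(q)$ generate a Singer group, that is, a cyclic group acting
regularly on $\mathbb P^1(\F_q)$, and fix a point $P_0$. For $M\in\PGL_2(q)$,
define the permutation $F_M$ of $\Z_{q+1}$ by $M(R^iP_0)=R^{F_M(i)}P_0$. For
odd $q$, put $J=R^{(q+1)/2}$.
\end{construction}

We pass to the usual field model. A matrix $\widetilde R$ representing $R$ has
no eigenvalue in $\F_q$, because $R$ fixes no point. Hence
$K=\F_q[\widetilde R]$ is a field with $q^2$ elements. If the vector $p_0$
spans $P_0$, then $x\mapsto xp_0$ identifies $K$ with $\F_q^2$, and
$\mathbb P^1(\F_q)$ with $\Gamma$. The labeling $i\mapsto R^iP_0$ becomes the
group isomorphism $i\mapsto[\widetilde R]^i$ from $\Z_{q+1}$ to $\Gamma$.

The $q^4$ polynomials
\[
 L(x)=ux^q+vx,\qquad u,v\in K,
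\]
have degree less than $|K|$ and define distinct $\F_q$-linear maps of $K$, so
they define all of them. Thus $M$ is represented by an invertible $L$, with
$(u,v)$ unique up to a factor in $\F_q^*$, and $F_M$ is the map
$[x]\mapsto[L(x)]$.

\subsection{The APN property and parameter count}

\begin{theorem}\label{T:singer}
For every prime power $q$, the permutation $F_M$ is APN if and only if
$uv\ne0$. For odd $q$, this is equivalent to $MJ\ne JM$. Exactly
$q(q^2-1)-2(q+1)$ projectivities satisfy the condition, and they induce
distinct permutations.
\end{theorem}

\begin{proof}
If $uv\ne0$, apply Theorem~\ref{T:binomial} with $d=2$, $r=q$, and $t=1$. If
$uv=0$, then $F_M$ is an automorphism of $\Gamma$ followed by a translation, so
$\delta(F_M)=q+1>2$.

For odd $q$, the involution $J$ is multiplication by an element $[\theta]$ of
order two, and $\theta^{q-1}=-1$ by~\eqref{E:iso}. So $J^{-1}MJ$ is represented
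by $\theta^{-1}L(\theta x)=-ux^q+vx$. This is a scalar multiple of $L$ exactly
when $uv=0$.

There are $2(q^2-1)$ nonzero maps $L$ with $uv=0$. All are invertible, and they
represent $2(q+1)$ of the $q(q^2-1)$ elements of $\PGL_2(q)$. Finally, $F_M$
determines $M$, since $\PGL_2(q)$ acts faithfully on the line.
\end{proof}

The count equals $(q+1)^2(q-2)$, which is positive for all $q>2$. The class is
closed under inversion, since $F_M^{-1}=F_{M^{-1}}$ and inversion preserves
$\delta$.

\section{APN Permutations from Completed Reciprocals}\label{S:Reciprocal}

\subsection{The construction}

Let $p>3$ be a prime. We identify $\Z_{2p}$ with $\Z_2\times\F_p$, writing an
element as $(e,x)$ with parity $e\in\{0,1\}$ and residue $x\in\F_p$. Thus
$(e,x)$ is the class of $pe+(p+1)x$.

\begin{construction}[\cite{Tang}]\label{Con:reciprocal}
For $a\in\F_p^*$ and $c\in\F_p$, put $X=x+ce$ and define
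\[
 \cB_{a,c,p}(e,x)=
 \begin{cases}
  \bigl(\rho(X),\,a^e/X\bigr),&X\ne0,\\
  (e,\,0),&X=0.
 \end{cases}
\]
\end{construction}

\begin{proposition}\label{P:permutation}
The function $\cB_{a,c,p}$ is a permutation if and only if $\chi(a)=-1$.
\end{proposition}

\begin{proof}
Each output residue $y$ comes from exactly one even and one odd input. The two
output parities are $0$ and $1$ if $y=0$. Otherwise they are $\rho(1/y)$ and
$\rho(a/y)$, which differ exactly when $\chi(a)=-1$.
\end{proof}

\subsection{The APN property}

Assume $\chi(a)=-1$. Fix an input difference $(\varepsilon,h)\ne(0,0)$ and an
output difference $(\eta,b)$, and put $\sigma=(-1)^\eta$. Consider the
solutions $(e,x)$ of the difference equation that have a given parity $e$. Let
$e'\in\{0,1\}$ be the parity of $e+\varepsilon$, and set
\[
 \alpha=a^e,\qquad\beta=a^{e'},\qquad k=h+c(e'-e),\qquad m=bk.
\]
The input difference changes $X$ into $X+k$, so the residue component of the
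difference equation is
\begin{equation}\label{E:residue}
 \beta\,\iota(X+k)-\alpha\,\iota(X)=b.
\end{equation}
Call a solution \emph{singular} if $X(X+k)=0$, and \emph{regular} otherwise.

\begin{lemma}\label{L:quadratic}
Suppose that $k\ne0$.
\begin{enumerate}
\item[(a)] Equation~\eqref{E:residue} holds at $X=0$ exactly when $m=\beta$,
and at $X=-k$ exactly when $m=\alpha$.
\item[(b)] The regular solutions of parity $e$ correspond bijectively to the
elements $w\in\F_p\setminus\{0,1\}$ such that $\chi(w)=\sigma$ and
\begin{equation}\label{E:quadratic}
 \alpha w^2-(\alpha+\beta-m)w+\beta=0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by substitution. For (b), the ratio $w=(X+k)/X$ maps
$\F_p\setminus\{0,-k\}$ bijectively onto $\F_p\setminus\{0,1\}$.
Multiplying~\eqref{E:residue} by $k$ gives $\beta(1-1/w)-\alpha(w-1)=m$, which
is~\eqref{E:quadratic}. The output parities $\rho(X)$ and $\rho(X+k)$ agree
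exactly when $\chi(w)=1$, so the parity component of the difference equation is
$\chi(w)=\sigma$.
\end{proof}

The discriminant of~\eqref{E:quadratic} is the symmetric polynomial
\[
 D(\alpha,\beta,m)=\alpha^2+\beta^2+m^2-2(\alpha\beta+\beta m+m\alpha).
\]
By symmetry, its only values on $\{1,a\}^3$ are
\begin{equation}\label{E:values}
 \begin{aligned}
  D(1,1,1)&=-3,&\qquad D(a,a,1)&=1-4a,\\
  D(a,a,a)&=-3a^2,& D(1,1,a)&=a^2(1-4/a).
 \end{aligned}
\end{equation}
None of them is zero, because $p>3$ and both $4$ and $1/4$ are squares. We also
note that, for $\alpha=\beta$, equation~\eqref{E:quadratic} reads
$\alpha(w-1)^2=-mw$. Every root $w\ne1$ in $\F_p$ then satisfies
\begin{equation}\label{E:character}
 \chi(w)=\chi(-m\alpha).
\end{equation}

\begin{theorem}\label{T:reciprocal}
For every $c\in\F_p$, the function $\cB_{a,c,p}$ is an APN permutation of
$\Z_{2p}$ if and only if
\[
 \chi(a)=\chi(-3)=\chi(1-4a)=\chi(1-4/a)=-1.
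\]
\end{theorem}

\begin{proof}
By Proposition~\ref{P:permutation}, we may assume $\chi(a)=-1$. The remaining
conditions say that all the values~\eqref{E:values} are nonsquares.

\emph{Sufficiency.} Whenever $k\ne0$, Lemma~\ref{L:quadratic} gives a
dichotomy. If $m\in\{1,a\}$, then~\eqref{E:quadratic} has no root in $\F_p$,
so every solution is singular. If $m\notin\{1,a\}$, then every solution is
regular.

Let $\varepsilon=0$. Then $\alpha=\beta$, and $k=h\ne0$ and $m=bh$ do not
depend on $e$. A singular solution requires $\alpha=m$. A regular solution
requires $\chi(\alpha)=\sigma\chi(-m)$, by~\eqref{E:character}. On either side
of the dichotomy, $\alpha$ and hence $e$ are determined. This leaves at most
two solutions, given by $X\in\{0,-k\}$ or by the roots of~\eqref{E:quadratic}.

Let $\varepsilon=1$. Then $\{\alpha,\beta\}=\{1,a\}$, and we show that each
parity $e$ gives at most one solution. If $k=0$, then~\eqref{E:residue} reads
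$(\beta-\alpha)\iota(X)=b$ and determines $X$. If $k\ne0$, there is at most one
singular solution, since $m$ cannot equal both $\alpha$ and $\beta$. There is
also at most one regular solution, since the product of the roots
of~\eqref{E:quadratic} is the nonsquare $\beta/\alpha$, so they cannot both
have character $\sigma$. By the dichotomy, the two kinds do not occur together.

\emph{Necessity.} Suppose that one of the values~\eqref{E:values} is a square,
say $D(\alpha,\alpha,m)$ with $\alpha,m\in\{1,a\}$.
Then~\eqref{E:quadratic} with $\beta=\alpha$ has two distinct roots in
$\F_p\setminus\{0,1\}$. By~\eqref{E:character}, both have the character
$\sigma=\chi(-m\alpha)$; define $\eta$ by $(-1)^\eta=\sigma$. For every
$h\ne0$, these roots give two regular solutions for the input difference
$(0,h)$ and the output difference $(\eta,m/h)$. Now write $m=a^f$ with
$f\in\{0,1\}$. The input with parity $f$ and $X=0$ has output difference
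$(\rho(h)-f,\,m/h)$. Choosing $h\ne0$ with $\rho(h)\equiv\eta+f\pmod2$ makes it
a third solution.
\end{proof}

\subsection{Existence and parameter count}

Let $\cA_p$ be the set of $a\in\F_p^*$ with
$\chi(a)=\chi(1-4a)=\chi(1-4/a)=-1$, and put
$T_p=\sum_{z\in\F_p}\chi\bigl(z(z-4)(1-4z)\bigr)$. For completeness, we include
the character-sum computation of~\cite{Tang}.

\begin{proposition}\label{P:count}
If $p>5$ and $p\equiv5\pmod6$, then exactly $p(p+1+T_p)/8$ distinct APN
permutations occur among the $\cB_{a,c,p}$. Moreover $|T_p|\le2\sqrt p$, so
this number is positive.
\end{proposition}

\begin{proof}
By Theorem~\ref{T:reciprocal}, the admissible pairs $(a,c)$ form
$\cA_p\times\F_p$. They give distinct permutations, because the output residue
$a\,\iota(x+c)$ on odd inputs determines $c$ and then $a$. Next, $z\in\cA_p$
exactly when $z$, $z-4$, $1-4z$ have characters $-1$, $1$, $-1$. Hence
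\[
 8|\cA_p|=\sum_{z\in\F_p}
 \bigl(1-\chi(z)\bigr)\bigl(1+\chi(z-4)\bigr)\bigl(1-\chi(1-4z)\bigr),
\]
where the summand vanishes at the three distinct points $0$, $4$, $1/4$. On
expansion, the constant term contributes $p$ and the linear terms contribute
$0$. The quadratic terms contribute $1-\chi(-1)+\chi(-1)=1$, and the cubic term
contributes $T_p$. The cubic is square-free, so $|T_p|\le2\sqrt p<p+1$.
\end{proof}

\section{Comparison with Known Classes and Proofs}\label{S:Comparison}

\subsection{Orders}

The following separation result is from~\cite{Tang}. We derive it from one
numerical instance of each class.

\begin{corollary}\label{C:orders}
Each of the three classes has infinitely many composite orders $n$ such that
none of $n+1,\dots,n+4$ is a prime power. For the ternary and reciprocal
classes, one may also require that $n-1$ is not a prime power. For the Singer
and ternary classes, one may also require that $n$ is not twice a prime.
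\end{corollary}

\begin{proof}
In each row below, no listed neighbor $n_0+j$ is a prime power.
\begin{center}
\footnotesize
\begin{tabular}{|c|c|c|c|}
\hline
Class&$n_0$&$j$&Neighbors $n_0+j$\\ \hline
Singer&$83+1=84$&$1,2,3,4$&$5\cdot17,\ 2\cdot43,\ 3\cdot29,\ 8\cdot11$\\ \hline
Ternary&$(3^8-1)/2=3280$&$-1,1,2,3,4$&
$3\cdot1093,\ 17\cdot193,\ 6\cdot547,\ 49\cdot67,\ 4\cdot821$\\ \hline
Reciprocal&$2\cdot71=142$&$-1,1,2,3,4$&
$3\cdot47,\ 11\cdot13,\ 16\cdot9,\ 5\cdot29,\ 2\cdot73$\\ \hline
\end{tabular}
\end{center}
Let $Q$ be the product of the neighbors in a row. If $n\equiv n_0\pmod Q$, then
$n+j$ is a multiple of $n_0+j$ and is not a prime power either. So it suffices
to find infinitely many orders $n\equiv n_0\pmod Q$ in each class.

For the first and third rows, Dirichlet's theorem supplies infinitely many
primes $q\equiv83\pmod Q$ and $p\equiv71\pmod Q$, respectively. In the third
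row $6\mid Q$, so $p\equiv5\pmod6$. In the second row, $2Q=9Q'$ with
$3\nmid Q'$. Thus $3^d\equiv3^8\pmod{2Q}$ for all $d\ge8$ with
$d\equiv8\pmod{\varphi(Q')}$, where $\varphi$ is Euler's function. All these
orders are even and greater than $4$, and in the first two rows they are
divisible by $4$.
\end{proof}

\subsection{Proofs}

The scalar $\lambda$ in Theorem~\ref{T:binomial}, and the fact that it
determines the solution, come from~\cite{Tang}. The added step is the norm,
which makes the Singer class a special case of the binomial class. It replaces
the fixed-point argument, the lemma on intersections of conjugate Singer
groups, and the computation of the centralizer of $J$ in~\cite{Tang}. The field
model of a Singer cycle goes back to~\cite{Singer}. The description of
projectivities by the maps $ux^q+vx$ is also classical; for an equivalent form
on the $(q+1)$th roots of unity, see~\cite[Lemma~2.1]{Zieve}.

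For the third class, separating zero from nonzero arguments is the usual way to
treat the inverse function~\cite{Nyberg}. Distinguishing two roots by their
characters, and proving necessity by adding a singular solution to two regular
ones, are ideas of~\cite{Tang}. There they are carried out with separate
normalized equations for even differences and for the two directions of an odd
difference. That proof also needs an explicit formula for the second root,
individual discriminant computations, and a table of cases for necessity. With
the ratio $w$, the single equation~\eqref{E:quadratic} covers all of these. The
opposite characters follow from the product of its roots, and the
discriminants follow from the symmetry of $D$.

This symmetry has a familiar source. Up to sign, $D$ is the Heron polynomial
that decides whether a triangle with given side lengths exists in a plane over
a field~\cite{BIP}. Here the quadratic form is $xy$, and the three discriminant
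conditions say that the union of the hyperbolas $xy=1$ and $xy=a$ is sum-free
in $\F_p^2$. The proofs above do not use this interpretation.

\section{Conclusion}\label{S:Conclusion}

We obtained Tang's three classes of APN permutations on $\Z_n$ from two
equations for a ratio: a norm equation for the binomial and Singer classes, and
a quadratic equation for the completed reciprocals. The first equation also
improves the binomial bound from $q-1$ to $\min\{d,q-1\}$ and extends the
Singer class to even $q>2$.

\end{document}
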